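# Summing the Gradient Expansion of the Hamilton-Jacobi Equation for General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spatial gradient expansion of Parry, Salopek and Stewart for gravity with irrotational dust can be summed to an exact solution of the Hamilton-Jacobi equation. No symmetry is assumed, and the dust field may be inhomogeneous. The solution exists for every smooth closed 3-geometry when the dust time lies in a small complex disc tangent to the real axis. For analytic fields it is the Borel sum of the series. Resummation is necessary: the term with $2n$ gradients grows at most like $(2n)!$, up to exponential factors, and this rate is attained for generic analytic 3-metrics. At real times the optimally truncated series solves the Hamilton-Jacobi equation with an exponentially small error.

## I. Introduction

Hamilton-Jacobi (HJ) theory describes an ensemble of universes by a single functional $\mathcal S$ on superspace, the phase of a semiclassical wavefunctional. In cosmology it underlies the long-wavelength treatment of inflation [1] and the relativistic Zel'dovich approximation [2,3]. These applications use the first few terms of an expansion of $\mathcal S$ in spatial gradients.

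The HJ equation for gravity is due to Peres [4]. Parry, Salopek and Stewart [5] found a recursion relation which generates its gradient expansion to any order. They left open the convergence of the series. Salopek [6] showed that their integrability condition holds at every order, so the series is a formal solution. Salopek and Stewart [7] summed the terms quadratic in the curvature, and exact solutions are known when spatial gradients are dropped [8]. Marini, Maitra and Moncrief [9] have stressed the problem of proving existence for the Euclidean HJ equation beyond homogeneous models. One obstacle is that the Dirichlet problem for Einstein metrics is not elliptic [10]. Divergent derivative expansions have recently been resummed for tree-level cosmological correlators [11]. We know of no earlier bound or summation theorem for the full nonlinear series of Ref. [5].

The aim of this paper is to settle the status of that series for a dust field. It generically diverges, but it is Borel summable, and its sum solves the HJ equation exactly.

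We obtain $\mathcal S$ from a boundary value problem between an isotropic singularity and the given 3-geometry. The main step is to treat the spatial curvature as an independent unknown. It obeys a wave equation, which is elliptic for complex time and can be solved without loss of derivatives. The remaining Einstein equations then follow from the uniqueness of Borel sums.

In Sec. II we recall the expansion and state our results. In Sec. III we rewrite it as a boundary value problem and bound its terms. The exact solution is constructed in Sec. IV. In Sec. V we compare with the exact solution for a linear gravitational wave and prove divergence. (We set $c=8\pi G=1$ and follow the sign conventions of Ref. [5].)

## II. The Hamilton-Jacobi equation for gravity and dust

Let $M$ be a closed 3-manifold, equipped with a real-analytic structure. The fields are the 3-metric $\gamma_{ij}$ and the dust field $\chi$, with momenta $\pi^{ij}=\delta\mathcal S/\delta\gamma_{ij}$ and $\pi^\chi=\delta\mathcal S/\delta\chi$. The HJ equation and the momentum constraint are

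$$\gamma^{-1/2}\left(2\pi^{ij}\pi_{ij}-\pi^2\right)+W\pi^\chi-\tfrac12\gamma^{1/2}R=0,\qquad W=\left(1+\chi_{|i}\chi^{|i}\right)^{1/2},\tag{2.1}$$

$$-2\pi_i{}^{j}{}_{|j}+\pi^\chi\chi_{,i}=0 ,\tag{2.2}$$

where $\pi=\gamma_{ij}\pi^{ij}$ and a bar denotes the covariant derivative of $\gamma_{ij}$.

### A. The spatial gradient expansion

With the complementary functionals set to zero, the recursion relation of Ref. [5] is

$$\mathcal S^{(0)}=-\frac43\int d^3x\,\frac{\gamma^{1/2}}{\chi},\qquad \mathcal S^{(2n)}=-\frac{3}{2n+3}\int d^3x\,\chi\,\mathcal R^{(2n)},\tag{2.3}$$

$$\mathcal R^{(2n)}=\gamma^{-1/2}\sum_{p=1}^{n-1}\left(2\pi_p^{ij}\pi_{n-p\,ij}-\pi_p\pi_{n-p}\right)+\sum_{p=1}^n\binom{1/2}{p}\left(\chi_{|i}\chi^{|i}\right)^p\pi^\chi_{n-p}-\tfrac12\delta_{n1}\gamma^{1/2}R .$$

Here $\pi_p^{ij}$ and $\pi_p^\chi$ are the momenta of $\mathcal S^{(2p)}$. The term $\mathcal S^{(2n)}$ is homogeneous of degree $2n-1$ in $\chi$. We therefore write $\chi(x)=\epsilon\,\tau(x)$, with $\tau>0$ and $\epsilon$ a complex number, so that the expansion reads

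$$\mathcal S\sim\sum_{n\ge0}\epsilon^{2n-1}S_n,\qquad S_n=\mathcal S^{(2n)}[\gamma,\tau].\tag{2.4}$$

For complex $\epsilon$, $\delta/\delta\chi$ means $\epsilon^{-1}\delta/\delta\tau$.

### B. Statement of results

Let
$$\mathbb D=\{\epsilon:\ |\epsilon|^2<\kappa\,\mathrm{Im}\,\epsilon\}$$
be the disc of diameter $\kappa$ which touches the real axis at the origin.

**Theorem 1.** *For every smooth pair $(\gamma,\tau)$ there are a neighbourhood $\mathcal U$, a number $\kappa>0$, and a functional $\mathcal S$ on $\mathcal U\times\mathbb D$ with the following properties. It is holomorphic in $\epsilon$ and continuously differentiable in $(\gamma,\tau)$. It satisfies (2.1) and (2.2) exactly at every point of $M$. It has the asymptotic expansion (2.4) as $\epsilon\to0$ in $\mathbb D$. For imaginary $\epsilon$, its momenta are the boundary data of a real Riemannian solution of the Einstein-dust equations.*

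**Theorem 2.** *Let $\gamma$ and $\tau$ be analytic. Then $|S_n|\le A^{2n+1}(2n)!$ for some $A$. The Borel transform $\mathcal B(\zeta)=\sum(-1)^nS_n\zeta^{2n}/(2n)!$ continues analytically along the positive axis, and the solution of Theorem 1 is*

$$\mathcal S=\frac{i}{\epsilon^2}\int_0^\infty d\zeta\;e^{-i\zeta/\epsilon}\,\mathcal B(\zeta),\qquad\epsilon\in\mathbb D .\tag{2.5}$$

*For small real $\epsilon$, the series truncated at an order proportional to $1/|\epsilon|$ satisfies (2.1) up to $O(e^{-c/|\epsilon|})$, with $c>0$.*

Analytic fields are dense, so the series determines $\mathcal S$ on all of $\mathcal U$.

To state the last result, embed $M$ analytically in a Euclidean space, with coordinate functions $X^\alpha$. Choose a relatively compact complex neighbourhood of $M$, small enough that the $X^\alpha$ extend holomorphically past its closure. Let $\mathcal E$ be the Banach space of real symmetric tensor fields which extend to bounded holomorphic fields on this neighbourhood.

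**Theorem 3.** *Fix an analytic $\tau>0$. For a residual set of metrics $\gamma\in\mathcal E$,*
$$\limsup_{n\to\infty}\left(|S_n|/(2n)!\right)^{1/2n}>0 .$$
*For these metrics the series (2.4) diverges for every $\epsilon\ne0$.*

## III. The gradient expansion to all orders

### A. The boundary value problem

Put $q=(3\tau)^{1/3}$ and $g=q^{-4}\gamma$. On the region $0<\eta\le q(x)$ consider the comoving line element

$$ds^2=\eta^4\left(-\epsilon^2d\eta^2+f_{ij}(\eta,x)\,dx^idx^j\right).\tag{3.1}$$

The dust time $T=\epsilon\eta^3/3$ equals $\chi$ on the boundary $\Sigma=\{\eta=q(x)\}$. The metric induced on $\Sigma$ is $\gamma$ provided that

$$f|_\Sigma=f_\epsilon\equiv g+\epsilon^2\,dq\otimes dq .\tag{3.2}$$

A prime denotes $\partial/\partial\eta$, and $D$ is the connection of $f$ at fixed $\eta$. Define the matrices
$$\theta=\tfrac12f^{-1}f',\qquad P(f)^i{}_j=R^i{}_j(f)-\tfrac14R(f)\,\delta^i_j .$$
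The surfaces of constant $T$ have extrinsic curvature $K=(\epsilon\eta^2)^{-1}(2/\eta+\theta)$. The spatial Einstein equations $G_{ij}=0$ are
$$\partial_TK+K\,\mathrm{tr}K+\mathrm{Ric}=\tfrac14\left[R+(\mathrm{tr}K)^2-\mathrm{tr}K^2\right],$$
where the curvatures are those of $\eta^4f$. They reduce to the familiar form

$$\theta'+\frac4\eta\,\theta+Q(\theta)+\epsilon^2P(f)=0,\qquad Q(\theta)=\theta\,\mathrm{tr}\theta-\tfrac14\left[(\mathrm{tr}\theta)^2-\mathrm{tr}\theta^2\right].\tag{3.3}$$

We require regularity at $\eta=0$. In terms of the operators
$$Iu=\int_{q(x)}^\eta u\,d\bar\eta,\qquad Ju=\eta^{-4}\int_0^\eta\bar\eta^4u\,d\bar\eta,$$
the problem becomes

$$f=f_\epsilon+I(2f\theta),\qquad\theta=-J\left[Q(\theta)+\epsilon^2P(f)\right].\tag{3.4}$$

Iteration gives a unique formal power series solution in $\epsilon^2$ with $\theta=O(\epsilon^2)$. Its coefficients are polynomials in $\eta$, even for $f$ and odd for $\theta$, and they depend locally on the data.

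Since $G_{ij}=0$, the contracted Bianchi identity shows that $\eta^4(\det f)^{1/2}(D_i\theta^i{}_j-D_j\mathrm{tr}\theta)$ is independent of $\eta$. It vanishes at $\eta=0$, and hence

$$D_i\theta^i{}_j=D_j\,\mathrm{tr}\theta .\tag{3.5}$$

The formal series therefore solves all of Einstein's equations, with dust density $\rho=G_{TT}$.

### B. The recursion relation revisited

The spacetime Hessian of $T$ is $-K$. Restricting it to $\Sigma$ gives the extrinsic curvature $\mathcal K$ of $\Sigma$, and the Gauss equation then gives the density:

$$\mathcal K_{ij}=W^{-1}\left(q^4(f_\epsilon K)_{ij}+\chi_{|ij}\right),\qquad 2\rho W^2=R(\gamma)+\mathcal K^2-\mathcal K^{ij}\mathcal K_{ji}.\tag{3.6}$$

The canonical momenta on $\Sigma$ are

$$\pi^{ij}=\tfrac12\gamma^{1/2}\left(\mathcal K^{ij}-\mathcal K\gamma^{ij}\right),\qquad\pi^\chi=\gamma^{1/2}\rho W .\tag{3.7}$$

They satisfy (2.1) identically. They satisfy (2.2) by the Codazzi equation.

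Evaluate the ADM action on the formal solution, using the foliation $\eta=sq(x)$ with $0<s\le1$. Its variation with respect to the data consists of the boundary terms $\int(\pi^{ij}\delta\gamma_{ij}+\pi^\chi\delta\chi)$. As $s\to0$ one has, order by order,
$$\gamma_{ij}=O(s^4),\quad\pi^{ij}=O(s^{-1}),\quad\chi=O(s^3),\quad\pi^\chi=O(1).$$
Thus the action converges, only $\Sigma$ contributes to its variation, and its functional derivatives are (3.7). The scaling $(\gamma,\chi)\to(c^2\gamma,c\chi)$ multiplies the action by $c^2$. By Euler's relation the action equals

$$\mathcal S=\int d^3x\left(\gamma_{ij}\pi^{ij}+\tfrac12\chi\pi^\chi\right).\tag{3.8}$$

This is a series in odd powers of $\epsilon$ with leading term $\mathcal S^{(0)}$. It depends on $\epsilon$ and $\tau$ only through $\chi$. Its term of order $\epsilon^{2n-1}$ therefore has degree $2n-1$ in $\chi$ and degree $\frac32-n$ in $\gamma$. The corresponding part of (2.1) is
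$$\frac{4}{3\chi}\gamma_{ij}\pi_n^{ij}+\pi_n^\chi+\mathcal R^{(2n)}=0 .$$
Multiplying by $\chi$, integrating, and using the two homogeneities gives (2.3). Hence **the formal series (3.8) is exactly the series (2.4)**. This also recovers the integrability result of Ref. [6].

### C. Growth of the terms

**Lemma 1.** *Suppose that $g$, $g^{-1}$ and $q$ are holomorphic and bounded on a coordinate polydisc of radius $d$, and let $\eta_0>\sup|q|$. Then the coefficients of $\epsilon^n$ in $f$ and $\theta$ are bounded by $A^{n+1}n!$ for $|\eta|\le\eta_0$ on the polydisc of radius $d/2$. The constant $A$ depends only on $d$, $\eta_0$ and the bounds.*

*Proof.* Fix $N\ge1$. For a formal series $u=\sum\epsilon^nu_n$ define
$$\|u\|=\sum_{n=0}^Nz^n\sup|u_n| ,$$
where the $n$th supremum is over complex $|\eta|\le\eta_0$ and the polydisc of radius $d(1-n/2N)$. The polydiscs shrink with $n$, so this norm is submultiplicative. The operators $I$ and $J$ are bounded independently of $N$. By Cauchy's inequality, $\epsilon\partial_i$ has norm at most $2Nz/d$.

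The expression $\epsilon^2P(f)$ is a sum of terms linear in $(\epsilon\partial)^2f$ or quadratic in $\epsilon\partial f$, with coefficients polynomial in $f^{-1}$. Let $a(z)=\|f-g\|+\|\theta\|$. As long as $a$ is below a fixed small $a_0$, Eq. (3.4) gives
$$a\le C\left(a^2+N^2z^2\right).$$
Now $a(z)$ is continuous and $a(0)=0$. Hence $a\le a_0$ up to $z=c/N$, with $c$ independent of $N$. The coefficient of $\epsilon^N$ is therefore at most $a_0(N/c)^N$. ∎

For analytic data, finitely many such polydiscs cover $M$. Bounds of the form $A^{n+1}n!$ are preserved by products, derivatives, holomorphic substitutions and shifts of the index. They consequently hold for the momenta and for $\epsilon\mathcal S$. This is the first claim of Theorem 2.

We shall repeatedly use the following **truncation principle**. Suppose that series with these bounds formally satisfy an identity built from such operations and integrations. Truncate them at order $N=\lfloor b/|\epsilon|\rfloor$, where $b$ is small. Then the truncations satisfy the identity up to $O(e^{-c/|\epsilon|})$, in any fixed $C^l$ norm.

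To see this, regard the truncations as polynomials in a variable $\epsilon'$. They are uniformly bounded for $|\epsilon'|\le3b/N$, and they stay close to their leading terms. The residual is thus holomorphic and bounded on that disc, and it vanishes to order $N+1$ at the origin. By Schwarz's lemma it is at most $C3^{-N}$ at $\epsilon'=\epsilon$.

Applying the principle to $\epsilon^2$ times (2.1) proves the last claim of Theorem 2.

## IV. Summing the gradient expansion

Equation (3.4) loses two derivatives at each iteration. In Secs. IV A and IV B we derive further identities obeyed by the formal solution. These form a system without such a loss, which we then solve exactly.

Let $\nabla$ and $\Delta$ be the connection and rough Laplacian of $g$. Put $r=\mathrm{tr}P$ and $r_0=\mathrm{tr}P(g)$, and write

$$\theta=\epsilon^2\vartheta,\qquad f=g+\epsilon^2h,\qquad r=r_0+\epsilon^2v .\tag{4.1}$$

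The symbol $*$ denotes a linear combination of contractions formed with $f$ and $f^{-1}$. The numerical coefficients will not matter.

### A. A wave equation for the curvature

Differentiating the evolution equations in time to expose a wave operator is a device due to Choquet-Bruhat and Ruggeri [12]. The variation of the Ricci tensor is
$$R_{ij}'=D^kD_i\theta_{jk}+D^kD_j\theta_{ik}-D^2\theta_{ij}-D_iD_j\mathrm{tr}\theta .$$
Commute derivatives and use (3.5). In three dimensions the Riemann tensor is linear in $P$, so

$$P'=DD\,\mathrm{tr}\theta-D^2\theta+\theta*P,\qquad r'=\theta*P .\tag{4.2}$$

By (3.5) again, the first equation may also be written

$$D^i\left(D_i\theta_{jk}-D_j\theta_{ik}\right)=-P'_{jk}+\theta*P .\tag{4.3}$$

Apply $\partial_\eta+4/\eta$ to the first of Eqs. (4.2), and substitute (3.3). The derivative of the connection is of the form $D\theta$. One finds
$$P''+\frac4\eta P'=\epsilon^2\left(D^2P-DDr+P*P\right)+\theta*P'+\theta*\theta*P+\theta*DD\theta+D\theta*D\theta .$$
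We write this as

$$LP=F,\qquad L=\epsilon^{-2}\left(\partial_\eta^2+\frac4\eta\partial_\eta\right)-\Delta,\tag{4.4}$$

$$F=(D^2-\Delta)P-DDr+P*P+\vartheta*P'+\epsilon^2\left(\vartheta*\vartheta*P+\vartheta*DD\vartheta+D\vartheta*D\vartheta\right).$$

Since $D-\nabla=\epsilon^2f^{-1}*\nabla h$, every spatial derivative of an unknown in $F$ comes with a factor of $\epsilon$. More precisely, $F$ is a polynomial in $\epsilon$, $f^{-1}$, $P'$ and $(\epsilon\nabla)^b(P,\vartheta,h,v)$ for $b\le2$, with smooth coefficients.

### B. Boundary conditions

Below, $p_1,p_2,p_3$ denote polynomials whose coefficients are smooth in $x$ and holomorphic in $\epsilon$ near zero. Their arguments are restricted to $\Sigma$, and $\nabla$ acts along $\Sigma$.

*1. The scalar curvature.* On $\Sigma$, the Gauss equation for the surfaces of constant $T$ reads
$$4q^{-4}r=2\rho-(\mathrm{tr}K)^2+\mathrm{tr}K^2 .$$
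Insert $\rho$ from (3.6). After multiplication by $\epsilon^2$, the right side is a quadratic polynomial in $\theta$, with coefficients holomorphic in $\epsilon^2$. It vanishes identically at $\epsilon=0$, because there $W=1$ and $\epsilon\mathcal K=\epsilon K$. Thus $r|_\Sigma$ is itself such a polynomial, and

$$v|_\Sigma=p_1(\vartheta),\tag{4.5}$$

where $p_1$ is affine in $\vartheta$ up to terms of order $\epsilon^2$.

*2. The tensor $P$.* Let $\tilde\theta_{ij}(x)=(f_\epsilon\theta)_{ij}|_\Sigma$, and define
$$\beta_{ijk}=\nabla_i\tilde\theta_{jk}-\nabla_j\tilde\theta_{ik}.$$
A derivative at fixed $\eta$ equals the derivative along $\Sigma$ minus $q_{,i}\partial_\eta$. Make this substitution in the Riemann tensor of $f$, whose second-derivative part is
$$\tfrac12\left(\partial_j\partial_kf_{il}+\partial_i\partial_lf_{jk}-\partial_i\partial_kf_{jl}-\partial_j\partial_lf_{ik}\right).$$
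The terms containing derivatives of $\tilde\theta$ combine into
$$-\left(q_{,j}\beta_{kli}+q_{,i}\beta_{lkj}+q_{,k}\beta_{jil}+q_{,l}\beta_{ijk}\right),$$
up to undifferentiated terms. Everything else is algebraic in $\theta$ and $\theta'$, and $\theta'$ is given by (3.3). Hence

$$P|_\Sigma=P(g)+\ell\beta+\epsilon^2p_2(\vartheta,P),\tag{4.6}$$

where $\ell$ is a pointwise linear map, smooth in $x$ and holomorphic in $\epsilon$. It vanishes for a uniform dust field.

*3. The tensor $\beta$.* Make the same substitution in (4.3), and eliminate $\theta'$ and $\theta''$ with (3.3). The only second derivatives which remain are $f_\epsilon^{il}\nabla_l\beta_{ijk}$. All other derivatives of $\vartheta$ and $P$ along $\Sigma$ are of first order and carry a factor $\epsilon^2$. In addition, $\nabla_{[l}\beta_{ij]k}$ is the curvature of $g$ times $\tilde\theta$. Therefore

$$\mathsf d_\epsilon\beta\equiv\left(f_\epsilon^{il}\nabla_l\beta_{ijk},\ \nabla_{[l}\beta_{ij]k}\right)=p_3(\vartheta,\epsilon\nabla\vartheta,P,\epsilon\nabla P,P').\tag{4.7}$$

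The operator $\mathsf d_0$ consists of the divergence and exterior derivative of a 2-form, so $\mathsf d_0^*\mathsf d_0$ is elliptic and non-negative. For small $\epsilon$, it follows that $1+\mathsf d_0^*\mathsf d_\epsilon$ is invertible from $H^{s+2}$ to $H^s$, for $s$ in any fixed bounded interval.

Let $\Lambda=(1-\Delta_0)^{1/2}$, where $\Delta_0$ is the rough Laplacian of a fixed reference metric. For $\mathrm{Im}\,\epsilon>0$ we have the identity $\beta=\mathcal C$, where

$$\mathcal C=(1-i\epsilon\Lambda)^{-1}\left[\beta-i\epsilon\Lambda\,(1+\mathsf d_0^*\mathsf d_\epsilon)^{-1}\left(\beta+\mathsf d_0^*\,p_3\right)\right].\tag{4.8}$$

On the right, $\beta$ stands for its defining expression, which is $\epsilon^2$ times a first-order operator applied to $\vartheta$. The advantage of $\mathcal C$ over $\beta$ is that it has one more derivative.

### C. The linear problem

Regard $\eta$ as the radius $|y|$ in $\mathbb R^5$, so that $\partial_\eta^2+(4/\eta)\partial_\eta=\Delta_y$. Even quantities become radial functions and odd quantities become radial vector fields. The product of two odd quantities is their scalar product. All fields live on the compact 8-manifold $\mathcal X=\{(y,x):|y|\le q(x)\}$, on which $H^5$ is an algebra. Define

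$$[\![u]\!]=\sum_{a+b\le2}|\epsilon|^b\,\|\nabla_y^a\nabla^bu\|_{H^5(\mathcal X)},\qquad|\varphi|_s=\|\Lambda^5(1+|\epsilon|\Lambda)^s\varphi\|_{L^2(M)} .$$

Constants will be independent of $\epsilon$ and $\kappa$. They involve finitely many derivatives of the data, and so are uniform on a small convex $C^k$ neighbourhood $\mathcal U$, for some fixed $k$.

The rescaling $y\to y/q$ turns $\mathcal X$ into the product of the unit ball with $M$. It transforms the operators $\nabla_y$ and $\epsilon\nabla$ among themselves with bounded coefficients. In the rescaled coordinates,

$$[\![u]\!]\simeq\sum_{\alpha+l\le7}|\epsilon|^{(l-5)_+}\|u\|_{\alpha,l},\tag{4.9}$$

where $\|\cdot\|_{\alpha,l}$ is the norm of $H^\alpha(\text{ball};H^l(M))$. We need three facts.

**(a)** Both $[\![\cdot]\!]$ and $|\cdot|_s$, for $0\le s\le2$, are algebra norms up to a constant. The first follows from Leibniz's rule. The second follows from the usual Sobolev product inequality, since $|\varphi|_s\simeq\|\varphi\|_{H^5}+|\epsilon|^s\|\varphi\|_{H^{5+s}}$.

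**(b)** The operators $I$ and $J$ are bounded in $[\![\cdot]\!]$. Indeed $I=G\,\mathrm{div}_y$ and $J=\nabla_yG$, where $G$ is the Dirichlet inverse of $\Delta_y$, and these are bounded in each norm in (4.9). Also $Ju|_\Sigma$ is a multiple of the average of $u$ over the ball, so $|Ju|_2\le C[\![u]\!]$. For a function of $x$ alone, $[\![\varphi]\!]\simeq|\varphi|_2$.

**(c)** Boundary values satisfy $|u|_{3/2}+|u'|_{1/2}\le C[\![u]\!]$. Conversely, every $\varphi$ has an extension with $[\![\hat\varphi]\!]\le C|\varphi|_{3/2}$. To prove this, expand in eigenfunctions of $\Lambda$ and put $m=1+|\epsilon|\Lambda$. The trace bound follows from
$$m\|u\|^2_{L^2(\text{sphere})}\le C\left(m^2\|u\|_{L^2}^2+\|\nabla_yu\|^2_{L^2}\right),$$
applied to $u$ and to $\nabla_yu$. For the extension take $\psi(m(1-|y|))\varphi$, where $\psi$ is smooth, $\psi(0)=1$, and $\psi$ vanishes beyond $\frac12$.

**Lemma 2.** *For small $\kappa$ and $\epsilon\in\mathbb D$, the problem $Lu=F$, $u|_\Sigma=\varphi$ has a unique solution in $H^7$, and*

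$$[\![u]\!]\le C\kappa\left(|\epsilon|\,\|F\|_{H^5}+|\epsilon|^{-1}|\varphi|_{3/2}\right).\tag{4.10}$$

*Proof.* First take $\varphi=0$. In the rescaled coordinates consider $L_0=\epsilon^{-2}\Delta_y-\hat\Delta$, where $\hat\Delta$ is the rough Laplacian of the real metric $q^{-2}g$. Its eigenvalues are $k^2-j^2/\epsilon^2$, where $k^2\ge0$ is an eigenvalue of $-\hat\Delta$ and $j^2>1$ is a Dirichlet eigenvalue of $-\Delta_y$.

Each of the two factors $k\pm j/\epsilon$ has modulus at least $j\,|\mathrm{Im}\,\epsilon^{-1}|>j/\kappa$. Each also has modulus at least $k\,\mathrm{Im}\,\epsilon/|\epsilon|\ge k|\epsilon|/\kappa$. One of them has modulus at least $(k^2+j^2/|\epsilon|^2)^{1/2}$. Hence

$$\left|k^2-j^2/\epsilon^2\right|\ge\frac{j^2+|\epsilon|^2k^2}{\sqrt2\,\kappa|\epsilon|}.\tag{4.11}$$

For the solution of $L_0u=F$, this bounds the terms of (4.9) with $\alpha\le2$ by $C\kappa|\epsilon|\|F\|_{H^5}$. For $\alpha\ge3$, elliptic regularity in the ball, applied to $\Delta_yu=\epsilon^2(\hat\Delta u+F)$, gives
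$$\|u\|_{\alpha,l}\le C|\epsilon|^2\left(\|u\|_{\alpha-2,l+2}+\|F\|_{H^5}\right).$$
Since $|\epsilon|<\kappa$, the same bound follows for all $\alpha$ by induction.

Every term of $q^2L-L_0$ has at most two derivatives, of which at most one is along $M$. Thus $\|(q^2L-L_0)u\|_{H^5}\le C|\epsilon|^{-1}[\![u]\!]$. Relative to $L_0$ this is a perturbation of size $C\kappa$, so a Neumann series proves (4.10) for $\varphi=0$.

In general, subtract the extension given by (c), and use $\|L\hat\varphi\|_{H^5}\le C|\epsilon|^{-2}[\![\hat\varphi]\!]$. ∎

### D. The iteration

We now treat $w=(P,\vartheta,h,v)$ as independent unknowns, with $h$ symmetric and with $f$ and $r$ defined by (4.1). Define a map $w\mapsto w^+$ by

$$\begin{aligned}
\vartheta^+&=-J\left[P+\epsilon^2Q(\vartheta)\right],\\
h^+&=dq\otimes dq+I\left[f\vartheta+(f\vartheta)^{\mathsf T}\right],\\
v^+&=p_1(\vartheta^+|_\Sigma)+I\left[\vartheta*P\right],\\
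LP^+&=F(w),\qquad P^+|_\Sigma=P(g)+\ell\,\mathcal C(w)+\epsilon^2p_2(\vartheta,P).
\end{aligned}\tag{4.12}$$

The third line comes from the second of Eqs. (4.2) and from (4.5). Let $w_0$ be the leading term of the formal solution. We work on the unit ball about $w_0$ in the norm
$$\|w\|=[\![P]\!]+\mu[\![\vartheta]\!]+\mu^2\left([\![h]\!]+[\![v]\!]\right),$$
where $\mu<1$ will be chosen shortly. For small $\kappa$, depending on $\mu$, the metric $f$ is invertible on this ball and $[\![f^{\pm1}]\!]\le C$.

By (a) and the structure of $F$, the map $w\mapsto F(w)$ is bounded and Lipschitz into $H^5$, uniformly in $\epsilon$. By (a) and (c), the same is true of $p_2$ in $|\cdot|_{3/2}$ and of $p_3$ in $|\cdot|_{1/2}$.

Because $\mathrm{Re}(-i\epsilon)>0$, we have $|1-i\epsilon\lambda|\ge(1+|\epsilon|\lambda)/\sqrt2$ for all $\lambda>0$. Moreover $\Lambda(1+\mathsf d_0^*\mathsf d_\epsilon)^{-1}\mathsf d_0^*$ is bounded on $H^5$ and $H^{11/2}$. Equation (4.8) therefore gives
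$$|\mathcal C|_{3/2}\le C|\epsilon|\left(|\vartheta|_{3/2}+|p_3|_{1/2}\right),$$
and likewise for differences. This factor of $|\epsilon|$ cancels the factor $|\epsilon|^{-1}$ in (4.10).

Writing $\delta$ for the difference between two points of the ball, and using (b), we obtain
$$\begin{aligned}
[\![\delta P^+]\!]&\le C_\mu\kappa\|\delta w\|,\\
[\![\delta\vartheta^+]\!]&\le C[\![\delta P]\!]+C_\mu\kappa\|\delta w\|,\\
[\![\delta h^+]\!]+[\![\delta v^+]\!]&\le C[\![\delta\vartheta]\!]+C\mu^{-1}[\![\delta P]\!]+C_\mu\kappa\|\delta w\| .
\end{aligned}$$
The Lipschitz constant of (4.12) is thus at most $C\mu+C_\mu\kappa$. Applying (4.10) to $P^+-P(g)$ also gives $\|w_0^+-w_0\|\le C\kappa$.

Choose first $\mu$ and then $\kappa$ small. Then (4.12) maps the ball to itself with Lipschitz constant at most $\frac12$, and it has a unique fixed point $w(\epsilon)$.

The iterates of $w_0$ are holomorphic in $\epsilon$ and converge locally uniformly in $H^7$. Hence $w$ is holomorphic on $\mathbb D$. In the rescaled coordinates the map depends continuously on the data, and so does $w$. For imaginary $\epsilon$ the map preserves real fields, so $w$ is real. Finally, $H^7(\mathcal X)\subset C^2(\mathcal X)$.

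We define the momenta and the functional $\mathcal S$ by inserting this exact $\theta$ in (3.6)–(3.8).

### E. The sum of the series

We have not yet shown that $P=P(f)$, or that the momenta are the derivatives of $\mathcal S$. Suppose first that the data are analytic.

Let $w^N$ be the formal solution truncated at $N=\lfloor b/|\epsilon|\rfloor$. For small $\epsilon$ it lies in our ball. By the truncation principle it satisfies (3.4), (4.2) and (4.4)–(4.7) up to exponentially small errors. The operators in (4.8) and (4.12) enlarge these errors by at most a fixed power of $1/|\epsilon|$. After decreasing $c$, the contraction estimate gives

$$\|w-w^N\|\le2\,\|(w^N)^+-w^N\|\le Ce^{-c/|\epsilon|}.\tag{4.13}$$

**A holomorphic function on $\mathbb D$ which is $O(e^{-c/|\epsilon|})$ vanishes identically.** The variable $i/\epsilon$ maps $\mathbb D$ onto a half-plane. A nonzero bounded holomorphic function $\Phi$ on a half-plane has $\int dt\,(1+t^2)^{-1}\log|\Phi|>-\infty$ along vertical lines, and this excludes exponential decay.

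We apply this to quantities which vanish for the formal solution. At any point, take $P-P(f)$, the antisymmetric part of $f\theta$, and the difference of the two sides of (3.5). By (4.13) and the truncation principle each is exponentially small, and hence zero. Thus (3.1) is an exact Einstein-dust solution, which is Riemannian for imaginary $\epsilon$. The same argument gives (2.2).

Next, join two analytic pairs in $\mathcal U$ by a straight line with parameter $t\in[0,1]$, and consider
$$\mathcal S[\gamma_1,\epsilon\tau_1]-\mathcal S[\gamma_0,\epsilon\tau_0]-\int_0^1dt\int d^3x\left[\pi^{ij}(\gamma_1-\gamma_0)_{ij}+\epsilon\,\pi^\chi(\tau_1-\tau_0)\right].$$
This vanishes formally by Sec. III B. The constants in (4.13) are uniform along the line, so it vanishes exactly.

The number $\kappa$ is uniform on $\mathcal U$, and analytic data are dense there. By continuity, all these identities extend to smooth data. The last one says that $\mathcal S$ is continuously differentiable, with functional derivatives (3.7). Those satisfy (2.1) by construction.

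For smooth data, the argument leading to (4.13), with $N$ fixed, gives an error $O(|\epsilon|^{N-N_0})$, where $N_0$ is independent of $N$. Hence (2.4) is asymptotic to $\mathcal S$. This proves Theorem 1.

Return to analytic data, and write the formal series of $\epsilon\mathcal S$ as $\sum a_k\epsilon^k$. By (4.13) and the truncation principle, $\epsilon\mathcal S$ differs from its $N$th partial sum by $O(e^{-c/|\epsilon|})$. It follows that, for every $n$ and a larger $A$,

$$\Big|\epsilon\mathcal S-\sum_{k<n}a_k\epsilon^k\Big|\le A^{n+1}n!\,|\epsilon|^n,\qquad\epsilon\in\mathbb D .\tag{4.14}$$

Indeed, $e^{-c/|\epsilon|}\le n!(|\epsilon|/c)^n$. If $n\le N$, the bounds on the terms between orders $n$ and $N$ decrease geometrically. If $n>N$, then $n|\epsilon|>b$, and each intervening term is at most $C^n(n|\epsilon|)^n$.

We now use the Nevanlinna-Sokal theorem [13]. It concerns a function holomorphic in the disc $\mathrm{Re}\,z^{-1}>1/\kappa$, whose expansion $\sum b_kz^k$ has uniform remainder bounds $A^{n+1}n!|z|^n$. The theorem states that $\mathcal B(\zeta)=\sum b_k\zeta^k/k!$ then continues analytically along the positive axis, and that the function equals $z^{-1}\int_0^\infty e^{-\zeta/z}\mathcal B\,d\zeta$ throughout the disc. Taking $z=-i\epsilon$ gives (2.5). This completes the proof of Theorem 2.

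## V. The behaviour at large order

### A. Comparison with an exact solution

Take $\gamma$ flat and $\chi$ uniform, and perturb by $\delta f=u(\eta)e^{i\xi\cdot x}$. Equation (3.3) becomes
$$u''+\frac4\eta u'+2\epsilon^2E\,u=0,$$
where $E$ is the symbol of the linearization of $P$.

The map $E$ multiplies transverse traceless tensors by $\frac12|\xi|_g^2$. It annihilates the pure gauge tensors $\xi_{(i}V_{j)}$, and it maps multiples of the metric to pure gauge tensors. Hence $(2E)^n=|\xi|_g^{2n}\Pi_\xi$ for $n\ge2$, where $\Pi_\xi$ is the transverse traceless projection.

The regular solution is $u=Y(2\epsilon^2\eta^2E)\,u(0)$, where
$$Y(z)=\frac{3(\sin\sqrt z-\sqrt z\cos\sqrt z)}{z^{3/2}}=\prod_{k\ge1}\left(1-\frac z{j_k^2}\right)$$
and the $j_k$ are the positive roots of $\tan j=j$. On $\Sigma$, the quantity $q\,\delta\theta$ is obtained by applying to $\gamma^{-1}\delta\gamma$ the operator

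$$z\,\frac{d\log Y}{dz}=-\sum_{n\ge1}\sigma_nz^n,\qquad\sigma_n=\sum_kj_k^{-2n},\qquad z=2\epsilon^2q^2E .\tag{5.1}$$

This is the dust counterpart of the tensor resummation in Ref. [7]. By (3.7), the linearization of $\pi_n^{ij}$ for $n\ge2$ has symbol

$$-\frac{\gamma^{1/2}}{6\chi}\,\sigma_n\left(3\chi|\xi|_\gamma\right)^{2n}\Pi_\xi .\tag{5.2}$$

As a check, $\sigma_2=1/350$, so the coefficient at fourth order is $-\frac{27}{700}\chi^3$. This agrees with the second variation of
$$\mathcal S^{(4)}=-\frac{27}{350}\chi^3\int d^3x\,\gamma^{1/2}\left(R^{ij}R_{ij}-\tfrac38R^2\right),$$
found in Ref. [5].

Equation (5.1) also shows why real times are special. It has poles at $3\chi|\xi|_\gamma=j_k$, where a gravitational wave has a node on $\Sigma$. On a flat torus these poles accumulate at $\epsilon=0$ along the real axis.

### B. Generic divergence

We now prove Theorem 3. The use of polynomial inequalities to establish generic divergence is in the spirit of Pérez-Marco [14].

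Every term of $\pi_n^{ij}$ contains exactly $2n$ derivatives. In the principal symbol of its linearization, all of them act on $\delta\gamma$. Consequently (5.2) is the principal symbol on *every* background $(\gamma,\chi)$.

*1. A lower bound for the Hessian.* Fix a metric $\gamma_0\in\mathcal E$. Choose a non-constant coordinate function $\phi=X^\alpha$. The symmetric products $dX^\beta dX^{\beta'}$ span the symmetric tensors at each point. We can therefore pick one of them, $e$, with $\Pi_{d\phi}e\neq0$ at a point where $d\phi\ne0$. Define
$$Z_n(k)=S_n''[e\cos k\phi,\,e\cos k\phi]+S_n''[e\sin k\phi,\,e\sin k\phi]=S_n''[e\,e^{-ik\phi},\,e\,e^{ik\phi}],$$
where $S_n''$ is the Hessian with respect to $\gamma$.

The oscillating factors cancel, so $Z_n$ is a polynomial in $k$ of degree $2n$. By (5.2), its leading coefficient for $n\geq2$ is
$$-\tfrac16\,9^n\sigma_n\int d^3x\,\gamma^{1/2}\,\tau^{2n-1}|d\phi|^{2n}\,|\Pi_{d\phi}e|^2 .$$
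This has modulus at least $c^n$, uniformly for $\gamma$ in a small ball $\mathcal V$ about $\gamma_0$. Chebyshev's inequality for polynomials then gives
$$\max_{0\le k\le n}|Z_n(k)|\ge2c^n(n/4)^{2n}.$$
For these $k$, the two real test tensors have norm at most $Ce^{Cn}$ in $\mathcal E$. Hence there is $c_1>0$ such that

$$\|S_n''[\gamma]\|\ge(c_1n)^{2n}\qquad\text{for all }n\ge2,\ \gamma\in\mathcal V .\tag{5.3}$$

*2. The category argument.* Lemma 1 does not require real data. After shrinking $\mathcal V$, we therefore have $|S_n|\le(An)^{2n}$ for $n\ge1$ on the corresponding complex ball, where $S_n$ is holomorphic. Choose $\nu>0$ with $\nu A<c_1^2$, and consider the relatively closed sets
$$\mathcal V_N=\{\gamma\in\mathcal V:\ |S_n[\gamma]|\le(\nu n)^{2n}\text{ for all }n\ge N\}.$$

Suppose that $\mathcal V_N$ contains a ball of radius $d$ about some $\gamma_1$. For a real unit vector $u\in\mathcal E$ and $n\ge N$, the function $S_n[\gamma_1+\zeta d\,u]$ is holomorphic for $|\zeta|<1$. It is bounded by $(An)^{2n}$ there, and by $(\nu n)^{2n}$ on the real diameter.

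Near the origin, the diameter has harmonic measure at least $\frac12$ in each half-disc. By the two-constants theorem, the function is bounded by $(\nu A)^nn^{2n}$ on a disc of universal radius. Cauchy's inequality now gives
$$\|S_n''[\gamma_1]\|\le Cd^{-2}(\nu A)^nn^{2n},$$
which contradicts (5.3) for large $n$.

Each $\mathcal V_N$ is therefore nowhere dense. Outside their union, $|S_n|>(\nu n)^{2n}$ for infinitely many $n$. Thus the set of metrics for which the limit superior in Theorem 3 vanishes is meagre near every metric. It is meagre globally by Banach's category theorem. This proves Theorem 3.

## VI. Conclusions

For gravity with dust, the recursion relation of Parry, Salopek and Stewart determines an exact solution of the HJ equation on open sets of inhomogeneous superspace. The series itself generically diverges like $(2n)!$. Its Borel sum along imaginary dust time satisfies the Hamiltonian and momentum constraints at every point, for an arbitrary profile $\tau(x)$ of the time hypersurface.

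At real times the series remains an accurate tool. For analytic fields, the number of terms that can usefully be kept grows like the inverse of the dust time, and the residual in the HJ equation is then exponentially small. The divergence concerns the functional at fixed final 3-geometry. It does not conflict with the termination of the metric series for the Szekeres seed found in Ref. [5].

The exact solution has been constructed only for small complex times, and we do not claim one on the real axis, where the resonances of Sec. V A lie. We have also set the complementary functionals to zero and have not treated a scalar field. Extending the summation to inflationary models, and locating the singularities of the Borel transform, remain open problems.
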